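\documentclass[reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbf{C}}}
\newcommand{\Q}{{\mathbf{Q}}}
\newcommand{\cV}{{\mathcal{V}}}
\newcommand{\fm}{{\mathfrak{m}}}
\renewcommand{\a}{\alpha}
\newcommand{\tmu}{{\tilde{\mu}}}
\newcommand{\tnu}{{\tilde{\nu}}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{The valuative tree by Euclidean division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Favre and Jonsson that the
  normalized valuations on $\C[[x,y]]$ form a complete tree,
  parameterized and metrized by skewness. The proof compares two
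  valuations by dividing by a single element of least multiplicity on
  which they differ. It needs no classification of valuations, and it
  extends to every regular local ring of dimension two.
\end{abstract}

\maketitle

%
%
\section*{Introduction}

This note gives an elementary route to the tree structure on the space
$\cV$ of valuations $\nu:R\to[0,\infty]$, where $R=\C[[x,y]]$ and
$\min\{\nu(x),\nu(y)\}=1$. This structure is the main result of the
monograph of Favre and Jonsson~\cite{FJ}, and it has three layers.
Under the pointwise ordering, $\cV$ is a complete \emph{nonmetric
tree}. The \emph{skewness} $\a(\nu)=\sup_\phi\nu(\phi)/m(\phi)$, where
$m$ denotes multiplicity, is a \emph{parameterization} of this tree.
Finally, $1/\a$ induces a distance for which $\cV$ is a complete
\emph{metric tree}. We prove all three assertions in
Theorem~\ref{main}.

\medskip
The argument runs as follows. Given $\mu<\nu$, choose an element $\phi$
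of least multiplicity with $\mu(\phi)<\nu(\phi)$. Repeated division
writes any $\psi\in R$ as $\sum r_i\phi^i$, with coefficients on which
$\mu$ and $\nu$ agree. No cancellation for $\mu$ can occur in such a
sum. It follows at once that $\a(\mu)=\mu(\phi)/m(\phi)$, and that the
valuations below $\nu$ are totally ordered. The same absence of
cancellation, this time in $R[T]$, produces valuations between $\mu$
and $\nu$, so that skewness omits no value. The only commutative
algebra required is Gauss's lemma, Krull's intersection theorem and the
first properties of regular local rings.

\medskip
The earlier proofs begin by encoding all valuations, and then read off
the ordering from the code. Favre and Jonsson use sequences of key
polynomials, whose theory occupies Chapter~2 of~\cite{FJ}. They also
describe the tree by Puiseux series, in the spirit of
Berkovich~\cite{Ber}, and by dual graphs of blowups; for the latter see
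also~\cite{Jon}. Granja~\cite{Gra} treated all regular local rings of
dimension two by means of blowups, and Mahboub and
Spivakovsky~\cite{MS} reproved his theorem with complete sets of key
polynomials. Novacoski~\cite{Nov} observed that the existence of infima
does not follow from the tree axioms of~\cite{FJ}, and proved it.
Recently Shibata~\cite{Shi} showed, through the universal dual graph,
that skewness is a parameterization in Granja's generality. Thus what
we offer is a new proof of known statements.

Our method is closest to the theory of valuations on a polynomial ring
$K[y]$ over a valued field, and it borrows several ideas from there.
Expansions in powers of $\phi$, and the augmented valuation built in
Proposition~\ref{key}~(c), are due to MacLane~\cite{Mac}. The choice of
a polynomial of least degree on which two valuations differ goes back
to MacLane and Vaqui\'e~\cite[Theorem~1.15]{Vaq}. Moraes de Oliveira
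and Nart deduced from it that the valuations below a given one are
totally ordered: see~\cite[Theorem~3.9]{MN}, \cite[Theorem~2.4]{Na2}
and~\cite{AGNR}. The counterpart of our formula for $\a(\mu)$
is~\cite[Theorem~3.9]{Na1}.

The simplification comes from three changes. First, we divide in $R$
itself, with multiplicity in the role of degree and with a coordinate
chosen anew for each dividend. Hence nothing has to be transported from
$K[y]$, and skewness appears directly. Second, the augmented valuation
is obtained as a quotient of a Gauss valuation, so that its
multiplicativity needs no computation. Third, a supremum argument
replaces the construction of chains of augmentations and of their
limits. No result from the papers above is used in our proofs.

\medskip
The note has three sections and an appendix. Section~\ref{S1} fixes the
terminology, and Section~\ref{S2} contains the entire proof of the tree
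theorem. In Section~\ref{S3} we recover the complementary results
of~\cite{FJ} on skewness: its relation to curves, and its values on the
four types of valuations. The appendix deals with finite residue
fields. The further theorems of~\cite{FJ}, on dual graphs, topologies
and measures, are not treated here.

%
%
\section{Generalities}\label{S1}

\subsection{Setup}
It costs nothing to let $(R,\fm)$ be any regular local ring of
dimension two with infinite residue field; the reader may keep
$R=\C[[x,y]]$ in mind. The \emph{multiplicity} of $\phi\in R$ is
$m(\phi)=\sup\{n\ ;\ \phi\in\fm^n\}$. Recall that
$\bigoplus\fm^n/\fm^{n+1}$ is a polynomial ring in two variables, and
that $R/(x)$ is a discrete valuation ring when $m(x)=1$.

\subsection{Valuations}
A \emph{valuation} on a ring $A$ is a function $\nu:A\to[0,\infty]$
such that $\nu(0)=\infty$, $\nu(1)=0$ and
\begin{equation*}
  \nu(ab)=\nu(a)+\nu(b),\qquad \nu(a+b)\ge\min\{\nu(a),\nu(b)\}.
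\end{equation*}
Units have value zero, and the last inequality is an equality when
$\nu(a)\ne\nu(b)$. We write $\mu\le\nu$ if $\mu(a)\le\nu(a)$ for all
$a$. By Gauss's lemma, for every real $\gamma\ge0$ the formula
$\sum a_iT^i\mapsto\min_i\{\nu(a_i)+i\gamma\}$ defines a valuation on
$A[T]$, the \emph{Gauss extension} of $\nu$ with weight $\gamma$.

Let $\cV$ be the set of valuations on $R$ with $\min_\fm\nu=1$. Its
least element is $\nu_\fm:=m$. The \emph{skewness} of $\nu\in\cV$ is
\begin{equation*}
  \a(\nu):=\sup\left\{\frac{\nu(\phi)}{m(\phi)}\ ;\
  0\ne\phi\in\fm\right\}\in[1,\infty].
\end{equation*}
For $\mu\le\nu$ we put $[\mu,\nu]=\{\lambda\in\cV\ ;\
\mu\le\lambda\le\nu\}$.

The axioms of a valuation pass to monotone limits. So does the
normalization, since it can be tested on two generators of $\fm$. Hence
the pointwise supremum of a nonempty, totally ordered set $S\subset\cV$
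belongs to $\cV$. Exchanging two suprema gives
\begin{equation}\label{sup}
  \a(\sup S)=\sup\{\a(\mu)\ ;\ \mu\in S\}.
\end{equation}

\subsection{Trees}
We follow the definitions of~\cite[\S3.1]{FJ}. A totally ordered subset
of a poset is \emph{full} if it contains every element lying between
two of its elements. A \emph{rooted nonmetric tree} is a poset such
that
\begin{itemize}
\item[(T1)] there is a least element, the root;
\item[(T2)] each set $\{\sigma\ ;\ \sigma\le\tau\}$ is order isomorphic
  to a real interval;
\item[(T3)] each full, totally ordered subset is order isomorphic to a
  real interval.
\end{itemize}
The tree is \emph{complete} if increasing sequences have upper bounds,
and its \emph{ends} are its maximal elements. A \emph{parameterization}
is an increasing function to $[-\infty,\infty]$ that maps each full,
totally ordered subset bijectively onto an interval. A \emph{metric
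tree} is a metric space in which any two points are joined by exactly
one arc, this arc being isometric to a real interval.

%
%
\section{Tree structures on $\cV$}\label{S2}

We first state the theorem and reduce it to one proposition about a
pair $\mu<\nu$. That proposition is proved at the end of the section.

\begin{theorem}\label{main}
  The space $\cV$ has the following properties.
  \begin{itemize}
  \item[(i)] It is a complete nonmetric tree rooted at $\nu_\fm$, and
    every nonempty subset has an infimum.
  \item[(ii)] Skewness is a parameterization. For each $\nu\in\cV$ it
    is an order isomorphism from $[\nu_\fm,\nu]$ onto $[1,\a(\nu)]$.
  \item[(iii)] With $\wedge$ denoting the infimum, the formula
    \begin{equation*}
      d(\mu,\nu)=\frac2{\a(\mu\wedge\nu)}-\frac1{\a(\mu)}-\frac1{\a(\nu)}
    \end{equation*}
    makes $\cV$ a metric tree, complete as a metric space.
  \end{itemize}
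\end{theorem}

\subsection{Keys}
\begin{definition}
  Let $\mu\le\nu$ be valuations on a ring. An element $r$ is
  \emph{stable} for this pair if $\mu(r)=\nu(r)$. When $\mu<\nu$ belong
  to $\cV$, a \emph{key} for $(\mu,\nu)$ is an unstable element of
  least multiplicity.
\end{definition}
Zero and the units are stable, and so is any product of stable
elements. Keys obviously exist, and they are nonzero elements of $\fm$.

\begin{proposition}\label{key}
  Let $\phi$ be a key for $(\mu,\nu)$ and set $e=m(\phi)$.
  \begin{itemize}
  \item[(a)] We have $\a(\mu)=\mu(\phi)/e$.
  \item[(b)] If $\lambda\in[\nu_\fm,\nu]$ agrees with $\nu$ outside
    $\fm^e$ and $\lambda(\phi)\ge\mu(\phi)$, then $\lambda\ge\mu$.
  \item[(c)] If $\mu(\phi)<\gamma<\nu(\phi)$, then there exists
    $\lambda\in[\mu,\nu]$ with $\lambda(\phi)=\gamma$.
  \end{itemize}
\end{proposition}

\subsection{Partial ordering and skewness}
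\begin{proof}[Proof of Theorem~\ref{main}~(i) and~(ii)]
  Fix $\nu\in\cV$.

  \smallskip\noindent\textbf{Step 1}: \emph{$[\nu_\fm,\nu]$ is totally
  ordered.}
  Let $\mu,\lambda\le\nu$ be distinct. Among the elements on which
  $\mu$, $\lambda$, $\nu$ do not all agree, choose $\phi$ of least
  multiplicity. We may assume $\mu(\phi)\le\lambda(\phi)$. Then $\phi$
  is a key for $(\mu,\nu)$, and~(b) gives $\mu\le\lambda$.

  \smallskip\noindent\textbf{Step 2}: \emph{$\a$ is strictly
  increasing.}
  If $\mu<\nu$ and $\phi$ is a key, then~(a) gives
  \begin{equation*}
    \a(\mu)=\mu(\phi)/m(\phi)<\nu(\phi)/m(\phi)\le\a(\nu).
  \end{equation*}

  \smallskip\noindent\textbf{Step 3}: \emph{$\a$ takes every value
  $t\in[1,\a(\nu)[$ on $[\nu_\fm,\nu]$.}
  Let $\mu$ be the supremum of the totally ordered set
  $S=\{\lambda\le\nu\ ;\ \a(\lambda)\le t\}$. By~\eqref{sup} we have
  $\a(\mu)\le t$, so $\mu<\nu$. Let $\phi$ be a key and $e=m(\phi)$. If
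  $\a(\mu)<t$, we can choose $\gamma$ with
  $\mu(\phi)<\gamma<\min\{te,\nu(\phi)\}$. Take $\lambda$ as in~(c).
  Then $\phi$ is also a key for $(\lambda,\nu)$, so
  $\a(\lambda)=\gamma/e<t$ by~(a). Thus $\lambda\in S$, which
  contradicts $\lambda(\phi)>\mu(\phi)$. Hence $\a(\mu)=t$.

  \smallskip
  The three steps show that $\a:[\nu_\fm,\nu]\to[1,\a(\nu)]$ is an
  order isomorphism. This gives~(T2), and~(T1) is clear. A nonempty,
  totally ordered set $S$ lies in $[\nu_\fm,\sup S]$. Therefore $\cV$
  is complete, and $\a$ maps $S$ bijectively onto an interval when $S$
  is full. So~(T3) holds and $\a$ is a parameterization. Finally, the
  lower bounds of a nonempty subset of $\cV$ form a totally ordered set
  containing $\nu_\fm$. Its pointwise supremum is again a lower bound,
  hence is the infimum.
\end{proof}

\subsection{The tree metric}
This part is formal: it uses only~(i), (ii) and~\eqref{sup}.
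\begin{proof}[Proof of Theorem~\ref{main}~(iii)]
  Put $h=-1/\a$, so that $d(\mu,\nu)=h(\mu)+h(\nu)-2h(\mu\wedge\nu)$.
  As $h$ is strictly increasing, $d(\mu,\nu)>0$ for $\mu\ne\nu$. For
  any $\lambda$, the valuations $\mu\wedge\lambda$ and
  $\lambda\wedge\nu$ are comparable. The smaller is at most
  $\mu\wedge\nu$ and the larger is at most $\lambda$. Thus
  $h(\mu\wedge\lambda)+h(\lambda\wedge\nu)\le h(\mu\wedge\nu)+h(\lambda)$,
  which is the triangle inequality.

  By~(ii), the set $I=[\mu\wedge\nu,\mu]\cup[\mu\wedge\nu,\nu]$ is an
  arc from $\mu$ to $\nu$, isometric to a real interval. Let
  $\lambda\in I\setminus\{\mu\wedge\nu\}$. If $\sigma\ge\lambda$ and
  $\tau\not\ge\lambda$, then $\sigma\wedge\tau=\lambda\wedge\tau$, so
  $d(\sigma,\tau)=d(\sigma,\lambda)+d(\lambda,\tau)$. Hence
  $\{\sigma>\lambda\}$ and $\{\tau\not\ge\lambda\}$ are open sets that
  partition $\cV\setminus\{\lambda\}$. Exactly one of $\mu$, $\nu$
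  dominates $\lambda$, so any arc from $\mu$ to $\nu$ passes through
  $\lambda$. Being closed, such an arc contains $I$, and therefore
  equals $I$.

  Let $(\nu_n)$ be a Cauchy sequence and put
  $\mu_n=\bigwedge_{k\ge n}\nu_k$. Applying~(ii) in $[\nu_\fm,\nu_n]$
  we get
  \begin{equation*}
    d(\nu_n,\mu_n)=\sup_{k\ge n}d(\nu_n,\nu_n\wedge\nu_k)
    \le\sup_{k\ge n}d(\nu_n,\nu_k)\longrightarrow0.
  \end{equation*}
  The sequence $(\mu_n)$ increases, so it converges to its supremum
  by~\eqref{sup}. Hence $(\nu_n)$ converges.
\end{proof}

\subsection{Proof of Proposition~\ref{key}}
We need two lemmas. The first holds in any ring. The second is the only
point of the argument that depends on the dimension being two.

\begin{lemma}\label{nocancel}
  Let $\mu\le\nu$ be valuations on a ring, $r$ a stable element and $p$
  an unstable one. Then $\mu(r+qp)=\min\{\mu(r),\mu(qp)\}$ for every
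  $q$.
\end{lemma}
\begin{proof}
  Otherwise $\mu(r+qp)>\mu(r)=\mu(qp)$, and the last two values are
  finite. Then $\nu(r+qp)$ and $\nu(qp)$ both exceed $\mu(r)$. So
  $\nu(r)>\mu(r)$, a contradiction.
\end{proof}

\begin{lemma}\label{division}
  Let $\nu\in\cV$ and let $\phi,\psi\in R$ be nonzero, with
  $e:=m(\phi)\ge1$. Set $n=\lfloor m(\psi)/e\rfloor$. Then there is
  $x\in\fm$ with $\nu(x)=1$ such that
  \begin{equation}\label{expansion}
    \psi=r_0+r_1\phi+\dots+r_n\phi^n,
  \end{equation}
  where each $r_i$ is zero or of the form $x^ja$ with $j\ge0$ and
  $m(a)<e$. Moreover, $r_n$ is a unit if $m(\psi)=ne$.
\end{lemma}
\begin{proof}
  The ideal $\{\nu>1\}$ contains $\fm^2$ and is not $\fm$, so its image
  in $\fm/\fm^2$ lies in a line. As the residue field is infinite, we
  can pick $x\in\fm$ whose class avoids this line and does not divide
  the initial form of $\phi\psi$. Then $\nu(x)=1$. Let $o(\chi)$ be the
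  order of $\chi\in R$ in the discrete valuation ring $R/(x)$. We have
  $o\ge m$, with equality at $\phi$ and $\psi$. In particular,
  $(x,\phi)=\{o\ge e\}$.

  We show by induction on $n$ that every $\chi$ with
  $ne\le o(\chi)<(n+1)e$ has an expansion of the required form, with
  $o(r_n)=o(\chi)-ne$. For $n=0$ take $r_0=\chi$. For $n>0$ we have
  $\chi\in(x,\phi)$. By Krull's intersection theorem in $R/(\phi)$,
  either $\chi\in(\phi)$ or there is a largest $j\ge1$ with
  $\chi\in(x^j,\phi)$. So $\chi=r_0+q\phi$, where either $r_0=0$, or
  $r_0=x^ja$ with $a\notin(x,\phi)$ and hence $m(a)\le o(a)<e$. In both
  cases $r_0\in(x)$. Thus $o(q)=o(\chi)-e$, and the inductive
  hypothesis applies to $q$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
  Expand a nonzero $\psi\in R$ as in~\eqref{expansion}. The element $x$
  is stable because $1\le\mu(x)\le\nu(x)=1$. Since $\phi$ is a key, all
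  the $r_i$ are then stable. Repeated use of Lemma~\ref{nocancel} with
  $p=\phi$ gives
  \begin{equation}\label{min}
    \mu(\psi)=\min_i\mu(r_i\phi^i).
  \end{equation}

  (a) Apply~\eqref{min} to $\psi^e$. Here $n=m(\psi)$ and $r_n$ is a
  unit, so $e\,\mu(\psi)\le m(\psi)\,\mu(\phi)$. Equality holds for
  $\psi=\phi$.

  (b) We have $\lambda(r_i)=\nu(r_i)=\mu(r_i)$ for all $i$. Hence
  $\lambda(\psi)\ge\min_i\lambda(r_i\phi^i)\ge\mu(\psi)$
  by~\eqref{min}.

  (c) Let $\tmu\le\tnu$ be the Gauss extensions of $\mu$ and $\nu$ to
  $R[T]$ with weight $\gamma$. Call $F\in R[T]$ a \emph{lift} of $\psi$
  if $F(\phi)=\psi$. Every $\psi$ has a lift $F$ that is stable for
  $(\tmu,\tnu)$, namely $\sum r_iT^i$. On the other hand $T-\phi$ is
  unstable, since
  \begin{equation*}
    \tmu(T-\phi)=\mu(\phi)<\gamma=\tnu(T-\phi).
  \end{equation*}
  Any other lift has the form $F+Q\cdot(T-\phi)$, so its value under
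  $\tmu$ is at most $\tmu(F)$ by Lemma~\ref{nocancel}. Therefore
  \begin{equation*}
    \lambda(\psi):=\max\{\tmu(F)\ ;\ F(\phi)=\psi\}
  \end{equation*}
  is well defined, and the maximum is attained at every stable lift.

  A sum of lifts is a lift, and a product of stable lifts is a stable
  lift. This gives
  $\lambda(\psi+\psi')\ge\min\{\lambda(\psi),\lambda(\psi')\}$ and
  $\lambda(\psi\psi')=\lambda(\psi)+\lambda(\psi')$. The stable
  polynomials $0$, $1$, $T$ give $\lambda(0)=\infty$, $\lambda(1)=0$
  and $\lambda(\phi)=\gamma$. Constant lifts show that $\lambda\ge\mu$.
  Finally $\tmu(F)\le\nu(F(\phi))$ for every $F$, because
  $\gamma<\nu(\phi)$. So $\mu\le\lambda\le\nu$, and in particular
  $\lambda\in\cV$.
\end{proof}

The proof of Theorem~\ref{main} is now complete.

%
%
\section{Curves and classification}\label{S3}

In this section $R=\C[[x,y]]$. We derive Proposition~3.25 of~\cite{FJ}
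and the remaining assertions of Theorem~3.26 there. The one additional
input is the parameterization of a plane branch.

\subsection{Curve valuations}
Let $f\in\fm$ be irreducible, of multiplicity $n$, and let $(x,y)$ be
coordinates such that $x$ does not divide the initial form of $f$. By
the Newton--Puiseux theorem~\cite[Chapter~1]{Cas}, there is
$y(t)\in t^n\C[[t]]$ such that the homomorphism
$g\mapsto\bar g(t):=g(t^n,y(t))$ has kernel $(f)$. The order of $\bar g$
is the intersection number of $f$ and $g$. So
$\nu_f(g):=\frac1n\ord\bar g$ is an element of $\cV$ that does not
depend on the choices made. It is called the \emph{curve valuation}
of~$f$.

\begin{proposition}\label{curve}
  If $\nu\in\cV$ and $f\in\fm$ is irreducible, then
  $\nu(f)=m(f)\,\a(\nu\wedge\nu_f)$.
\end{proposition}

Two consequences will be useful. Applying the formula to
$\nu\wedge\nu_f$ shows that $\nu(f)=(\nu\wedge\nu_f)(f)$. And since
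$\a$ is strictly increasing, $\nu(f)=\infty$ forces $\nu=\nu_f$.

The proposition rests on the following lemma, which is proved by the
classical Newton polygon argument for a characteristic polynomial.

\begin{lemma}\label{norm}
  Let $\mu<\nu$ belong to $\cV$, and let $f$ be irreducible and
  unstable for $(\mu,\nu)$. Then $\mu\le\nu_f$, with equality on all
  stable elements, and $\mu(f)=\a(\mu)\,m(f)$.
\end{lemma}
\begin{proof}
  Let $\phi$ be a key and write $e=m(\phi)$, $n=m(f)$. Choose
  coordinates such that $\nu(x)=1$ and $x$ does not divide the initial
  form of $f\phi$. Then $\mu$ and $\nu$ both restrict to $\ord$ on
  $\C[[x]]$. Given $g\in\fm$, put $s=\nu_f(g)$ and write
  \begin{equation*}
    \prod_{\zeta^n=1}\bigl(T-\bar g(\zeta t)\bigr)
    =T^n+a_1(t^n)T^{n-1}+\dots+a_n(t^n).
  \end{equation*}
  We have $\ord a_i\ge is$, with equality for $i=n$. The element
  \begin{equation*}
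    G:=g^n+a_1(x)g^{n-1}+\dots+a_n(x)
  \end{equation*}
  satisfies $\bar G=0$, so it is a multiple of $f$. Hence it cannot be
  stable with a finite value.

  If $s<\mu(g)$, then $a_n$ is the only term of least value in $G$, for
  both $\mu$ and $\nu$. If $\mu(g)=\nu(g)<s$, the same is true of
  $g^n$. In either case $G$ would be stable with a finite value. This
  proves the first two assertions.

  Now take $g=\phi$. As $s\ge\mu(\phi)$, we get
  $\mu(G)\ge n\mu(\phi)=\a(\mu)\,ne$. Moreover $G\equiv\phi^n$ modulo
  $x$, so $m(G)\le ne$. Thus $\mu(G)\ge\a(\mu)\,m(G)$. Since
  $\mu(G/f)\le\a(\mu)\,m(G/f)<\infty$, we conclude that
  $\mu(f)\ge\a(\mu)\,m(f)$. The reverse inequality holds by definition.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{curve}]
  Put $\lambda=\nu\wedge\nu_f$ and $u=\nu(f)/m(f)$. If $u$ is finite,
  then $f$ is unstable for $(\lambda,\nu_f)$, and the lemma gives
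  $\a(\lambda)=\lambda(f)/m(f)\le u$. So $\a(\lambda)\le u$ in all
  cases. Suppose the inequality is strict. As $u\le\a(\nu)$,
  Theorem~\ref{main} provides $\mu\le\nu$ with $\a(\lambda)<\a(\mu)<u$.
  Then $\mu(f)<\nu(f)$, so $\mu\le\nu_f$ by the lemma. Hence
  $\mu\le\lambda$, a contradiction.
\end{proof}

\subsection{Types of valuations}
A valuation $\nu\in\cV$ other than a curve valuation is finite on
$R\setminus\{0\}$. It is \emph{irrational} if it takes an irrational
value. It is \emph{divisorial} if it is not irrational and its residue
field is larger than $\C$. The latter condition means that there are
nonzero $g,h\in\fm$ with
\begin{equation}\label{pencil}
  \nu(g-ch)=\nu(g)=\nu(h)\quad\text{for all $c\in\C$}.
\end{equation}
In the remaining case $\nu$ is \emph{infinitely singular}. These are
the four types of~\cite{FJ}, described by their numerical invariants as
in~\cite[Theorem~2.28]{FJ}.

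\begin{theorem}
  The ends of $\cV$ are exactly the curve valuations and the infinitely
  singular valuations. Moreover:
  \begin{itemize}
  \item[(i)] divisorial valuations have rational skewness;
  \item[(ii)] irrational valuations have finite, irrational skewness;
  \item[(iii)] curve valuations have infinite skewness;
  \item[(iv)] infinitely singular valuations have skewness in
    $]1,\infty]$.
  \end{itemize}
\end{theorem}
\begin{proof}
  Assertion~(iii) is clear. So is~(iv), because $\nu_\fm$ is
  divisorial.

  Let $\nu$ be divisorial or irrational. In the first case take $g,h$
  as in~\eqref{pencil}. In the second take $g=h$ irreducible with
  $\nu(g)\notin\Q$. We claim that $\nu\le\nu_f$ for some irreducible
  factor $f$ of $gh$. Suppose not, and let $\mu$ be the largest of the
  finitely many valuations $\nu\wedge\nu_f$. Then $\mu<\nu$, and $g,h$
  are stable for $(\mu,\nu)$. Pick an unstable irreducible element
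  $\chi$. By Lemma~\ref{norm}, $\nu_\chi$ agrees with $\nu$ on all
  stable elements. In the irrational case this is impossible, since the
  finite values of $\nu_\chi$ are rational. In the divisorial case every
  $g-ch$ is stable, so $\nu_\chi$ satisfies~\eqref{pencil}. This is
  impossible too: some $c$ cancels the leading terms of $g$ and $h$
  along the branch $\chi$.

  The claim shows that $\nu$ is not an end. By Proposition~\ref{curve}
  it also gives $\a(\nu)=\nu(f)/m(f)$, which proves~(i) and~(ii).

  Conversely, suppose $\mu<\nu$ and let $\phi$ be a key. Then $\a(\mu)$
  is finite, so $\mu$ is not a curve valuation. If $\mu$ is not
  irrational, write $\mu(\phi)=a/b$ with $a,b$ positive integers, and
  pick $x\in\fm$ with $\nu(x)=1$. Lemma~\ref{nocancel} gives
  $\mu(\phi^b-cx^a)=a$ for all $c\in\C$. Hence $\mu$ is divisorial.
\end{proof}

%
%
\appendix
\section{The residue field}

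The residue field was assumed infinite only in order to choose $x$ in
Lemma~\ref{division}. Removing this assumption recovers the tree
theorems of~\cite{Gra} and~\cite{Nov}, and the parameterization theorem
of~\cite{Shi}.

\begin{proposition}
  Theorem~\ref{main} holds for every regular local ring $R$ of
  dimension two.
\end{proposition}
\begin{proof}
  It suffices to show that $\a:[\nu_\fm,\nu]\to[1,\a(\nu)]$ is an order
  isomorphism, since the rest of the theorem was deduced from this and
  from~\eqref{sup}.

  The ring $R'=R[T]_{\fm[T]}$ is regular local of dimension two, with
  infinite residue field. The Gauss extension of $\mu\in\cV$ with
  weight $0$ induces a normalized valuation $\mu'$ on $R'$, and
  $\nu_\fm'$ is the multiplicity on $R'$. The map $\mu\mapsto\mu'$ is
  an order embedding. It preserves skewness, as one sees by looking at
  a coefficient of least multiplicity. By Theorem~\ref{main} for $R'$,
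  we have $J:=[\nu_\fm',\nu']=\{\lambda_t\ ;\ 1\le t\le\a(\nu)\}$, where
  $\a(\lambda_t)=t$. It remains to see that each $\lambda_t$ has the
  form $\mu'$ with $\mu\le\nu$.

  The one-sided pointwise limits of $\lambda_s$ as $s\to t$ are
  valuations in $J$, and by monotonicity they have skewness $t$. So
  they equal $\lambda_t$. Hence $t\mapsto\lambda_t$ is a homeomorphism
  onto $J$ for the topology of pointwise convergence. The map
  $\lambda\mapsto(\lambda|_R)'$ sends $J$ continuously into itself and
  fixes both endpoints. It is surjective by the intermediate value
  theorem.
\end{proof}

%
%
\end{document}
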